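\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\title[Long-lived non-abelian symmetries]{Order-doubling pulse sequences and long-lived non-abelian symmetries of driven spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\providecommand{\R}{\mathbf{R}}
\providecommand{\Z}{\mathbf{Z}}
\providecommand{\cA}{\mathcal{A}}
\providecommand{\cF}{\mathcal{F}}
\providecommand{\cH}{\mathcal{H}}
\providecommand{\cM}{\mathcal{M}}
\providecommand{\cP}{\mathcal{P}}
\begin{document}

\begin{abstract}
We show that periodic global pulses can make any compact on-site group $G$ an emergent symmetry of an unknown local many-body Hamiltonian. At pulse rate $\omega$ the symmetry lasts for a time $\exp(\exp(c\sqrt{\log\omega}))$, uniformly in the volume. For connected groups, such as $SU(2)$, the pulses are equally spaced. For solvable groups we obtain the stretched exponential lifetime $\exp(c\,\omega^{\alpha})$. Concatenation, the general method available so far, gives only $\exp(c\log^2\omega)$. Our sequences need neither backward evolution nor a dressing of the symmetry operators.
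\end{abstract}
\maketitle

\section{Introduction}

Consider a finite set $\Lambda$ of sites, each carrying the Hilbert space $\mathbf{C}^n$, and a closed subgroup $G\subset U(n)$, which acts on operators by $g\cdot O:=g^{\otimes\Lambda}\,O\,(g^{\otimes\Lambda})^*$. Let $\cH(\kappa,J)$ be the class of Hamiltonians
\begin{equation}\label{eq:class}
H=\sum_{X\subset\Lambda,\ 1\le|X|\le\kappa}h_X,\qquad \max_{v\in\Lambda}\sum_{X\ni v}\|h_X\|\le J,
\end{equation}
where $h_X$ is Hermitian and supported on $X$. No symmetry of $H$ is assumed. A \emph{pulse sequence of length $L$} is a list $(t_j,g_j)_{j=1}^L$ with $g_j\in G$, $t_j>0$ and $\sum_jt_j=1$. Run with period $T$, it produces the unitary
\begin{equation}\label{eq:U}
U:=e^{-iTt_L\,g_L\cdot H}\cdots e^{-iTt_1\,g_1\cdot H}.
\end{equation}
Physically, the system evolves under $H$ for the time $Tt_j$ and then receives the instantaneous pulse $g_{j+1}^{-1}g_j$ on all sites, indices being read modulo $L$. The \emph{pulse rate} is $L/T$. For a suitable list, $U$ agrees to first order in $T$ with the evolution under the Haar average
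$$
\overline H:=\int_G g\cdot H\,dg ,
$$
see \cite{VKL,Zanardi}. The terms of higher order break the symmetry again. We measure their effect as follows.

\begin{defi}[protection with lifetime $1/\Gamma$]\label{def:protect}
A pulse sequence with period $T$ \emph{protects $G$ with lifetime $1/\Gamma$} if for every $\Lambda$ and every $H\in\cH(\kappa,J)$ there is a $G$-invariant Hamiltonian $D$ such that
\begin{equation}\label{eq:protect}
\|U^*OU-e^{iTD}Oe^{-iTD}\|\le\Gamma T\,|S|\,\|O\|
\end{equation}
for all $S\subset\Lambda$ and all operators $O$ supported on $S$.
\end{defi}

The sequence must therefore work without knowledge of $H$ and uniformly in the volume. The problem is to make the lifetime grow as fast as possible with the pulse rate $\omega$.

For abelian groups this is the subject of prethermalization theory. A strong field produces a long-lived $U(1)$ symmetry \cite{ADHH}, periodic pulses produce a cyclic one \cite{EBN}, and quasiperiodic drives produce more general abelian groups with stretched exponential lifetimes \cite{EHD}. In these results the symmetry holds after a change of frame that depends on $H$. It is inherited from time translations, and so the group is commutative. Uhrig's sequence and its nested versions \cite{Uhrig,YL,JI} are also very efficient, but they treat involutions which commute or anticommute. For general groups the standard tool is concatenation \cite{KL}. Self-similar drives of this kind were applied to many-body symmetries, including non-commuting ones, by Agarwal and Martin \cite{AM}. Their length is exponential in the order of cancellation, which leads to lifetimes of the form $\exp(c\log^2(\omega/J))$. The drives of \cite{FMZB} move the breaking of a chain of symmetries to fixed finite orders. We know of no general construction which goes beyond these bounds.

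Our main result is Theorem \ref{theo:main} in Section \ref{sec:sequences}. It says that for \emph{every} compact group $G$ and all large $\omega/J$ there is a pulse sequence of rate at most $\omega$ which protects $G$ with lifetime
$$
\frac1\Gamma\ge\frac1J\exp\Bigl(\exp\bigl(c\sqrt{\log(\omega/J)}\bigr)\Bigr).
$$
This exceeds $\exp(\log^k(\omega/J))/J$ for every fixed $k$. If $G$ is connected, the pulses are equally spaced. If $G$ is solvable, there is a sequence with
$$
\frac1\Gamma\ge\frac1J\exp\bigl(c\,(\omega/J)^{\alpha}\bigr)
$$
for an explicit $\alpha=\alpha(G)>0$. In all cases $D$ is a small quasi-local perturbation of $\overline H$.

With positive times a product of exponentials cannot reproduce the exponential of the sum beyond second order \cite{Sheng,Suzuki}, and the short high-order products of Murota, Dai and Koczor \cite{MDK} use backward evolution. We therefore keep the corrections to $\overline H$ and only make them invariant. Several ingredients have predecessors. Doubling an order by cancelling all terms linear in the error is the idea of Dud\'ik and Schulman \cite{DS} for words with equal subword counts. Moment conditions for the linear terms are used for decoupling by Kim and Marvian \cite{KM}. Our Proposition \ref{prop:cyclic} is related to the frequency counting in \cite{YL}, and to the rotating phase and the smoothly varying time steps in \cite{MDK}. The passage to large systems by a truncated Magnus series follows \cite{KMS,ADHH}.

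Section 2 translates pulse sequences into tensor series. Section 3 contains the two algebraic operations on which the construction rests. In Section 4 we iterate them and prove the many-body estimates. Section 5 spells out the construction and its cost. The appendix proves the existence of the quadrature rules that we need.

\section{Tensor series and their relation to pulse sequences}

We fix $G$ and $\kappa$. Unless stated otherwise, $c$ and $C$ denote positive constants which depend on these data only.

Let $\cF$ be the real span of the functions $g\mapsto\operatorname{tr}(A\,(g\cdot B))$, where $A$ and $B$ are Hermitian operators on $\kappa$ sites. This space is finite dimensional, contains the constants, and is invariant under left and right translations. Let $\cF_d$ be the span of the products of $d$ elements of $\cF$, so that $\cF_1\subset\cF_2\subset\cdots$.

Let $E$ be the dual of $(\cF,\|\cdot\|_\infty)$. By the Hahn--Banach theorem every $\mu\in E$ is represented by a signed measure on $G$ of total variation $\|\mu\|$. Left translation of measures is an isometric action of $G$ on $E$, and its matrix coefficients lie in $\cF$. We write $x\in E$ for evaluation at the identity. Then $gx$ is evaluation at $g$, and $\|gx\|=1$.

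Give $E^{\otimes k}$ the projective tensor norm. Let $\cA$ be the Banach algebra of series $u=\sum_{k\ge0}\pi_ku$ with $\pi_ku\in E^{\otimes k}$ and $\|u\|:=\sum_k\|\pi_ku\|<\infty$. We set
$$
\pi_{\le N}u:=\sum_{k\le N}\pi_ku,\qquad \delta_tu:=\sum_kt^k\pi_ku\quad(0\le t\le1),\qquad \overline u:=\int_Ggu\,dg .
$$
The group acts on $\cA$ by isometric algebra automorphisms, which commute with the homomorphisms $\delta_t$. The coordinates of $g\mapsto g\,\pi_ku$ lie in $\cF_k$. We say that $u$ is \emph{invariant below degree $d$} if $\pi_ku$ is invariant for all $k<d$.

A pulse sequence is represented by its series
$$
q=\exp(t_1\,g_1x)\cdots\exp(t_L\,g_Lx).
$$
All products are ordered from left to right by increasing index. If $q$ represents a pulse sequence of length $L$, and if $s_1,\dots,s_M>0$ have sum one, then $\prod_j\delta_{s_j}(h_jq)$ represents a pulse sequence of length $ML$ for any $h_j\in G$.

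\begin{defi}
A series $y\in\cA$ is \emph{admissible} if $\pi_0y=1$ and $\|\pi_ky\|\le1/k!$ for all $k$.
\end{defi}

The admissible series form a convex $G$-invariant set, which contains $\exp(x)$.

\begin{lem}\label{lem:lipschitz}
Let $y_j,y_j'$ be admissible, and let $t_j\ge0$ be finitely many numbers with sum one. Then $\prod_j\delta_{t_j}y_j$ is admissible, and
$$
\Bigl\|\prod_j\delta_{t_j}y_j-\prod_j\delta_{t_j}y'_j\Bigr\|\le e\,\max_j\|y_j-y_j'\| .
$$
In particular the series of every pulse sequence is admissible.
\end{lem}
\begin{proof}
The first claim is the multinomial theorem. For the second, exchange the factors one at a time. We have $\|\delta_{t_j}(y_j-y_j')\|\le t_j\|y_j-y'_j\|$, because the constant terms cancel, and the norms of the other factors multiply to at most $\prod_ie^{t_i}=e$.
\end{proof}

We now return to operators. Given $H\in\cH(\kappa,J)$ and $T>0$, put
$$
\Psi(\mu):=\sum_X\int_Gg\cdot h_X\,\mu(dg),\qquad \Phi(\mu)O:=iT\,[\Psi(\mu),O],\qquad\lambda:=2\kappa JT .
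$$
By the definition of $\cF$, the operator $\Psi(\mu)$ depends only on $\mu\in E$. It belongs to $\cH(\kappa,\|\mu\|J)$, and we have $\Psi(x)=H$ and $\Psi(g\mu)=g\cdot\Psi(\mu)$. We extend $\Phi$ to an algebra homomorphism on the series with finitely many terms.

\begin{lem}\label{lem:commutators}
Let $u\in E^{\otimes k}$ with $k\ge1$.
\begin{enumerate}
\item If $O$ is supported on one site, then $\|\Phi(u)O\|\le k!\,\lambda^k\|u\|\,\|O\|$.
\item If $u$ is a Lie element, then $\Phi(u)=iT[D(u),\cdot\,]$ with a Hamiltonian
$$
D(u)\in\cH\bigl(k\kappa,\ (k-1)!\,\lambda^{k-1}J\|u\|\bigr),
$$
which is $G$-invariant if $u$ is.
\end{enumerate}
\end{lem}
\begin{proof}
By the definition of the projective norm, it suffices to prove bounds for linear maps on products $\mu_1\cdots\mu_k$ of unit vectors.

(1) After $j$ commutators we have a sum of terms, each supported on at most $(j+1)\kappa$ sites. By \eqref{eq:class} the next commutator multiplies the sum of their norms by at most $2T(j+1)\kappa J=(j+1)\lambda$.

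(2) Define a linear and equivariant map by $D(\mu_1\cdots\mu_k):=k^{-1}\Phi(\mu_1\cdots\mu_{k-1})\Psi(\mu_k)$. Then
$$
iT[D(\mu_1\cdots\mu_k),\cdot\,]=k^{-1}\Phi\bigl([\mu_1,[\mu_2,\dots,\mu_k]]\bigr).
$$
By the Dynkin--Specht--Wever theorem \cite{Reutenauer}, bracketing multiplies a Lie element of degree $k$ by $k$. This gives the identity. If $A\in\cH(\kappa,J)$ and $B\in\cH(j\kappa,b)$, then $iT[A,B]\in\cH((j+1)\kappa,(j+1)\lambda b)$. Indeed, only overlapping pairs of terms contribute. The pairs whose $A$-term contains a given site contribute at most $2T\kappa Jb$, and those whose $B$-term contains it at most $2Tj\kappa Jb$. Applying this for $j=1,\dots,k-1$ gives the bound.
\end{proof}

\section{How to make a product invariant?}

The first operation needs a quadrature rule on $G$ which stays exact when it is weighted by polynomials in the index. The proof of its existence is given in the appendix.

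\begin{lem}\label{lem:design}
Let $G$ be connected. For every $d\ge1$ there are $M\le(2d)^C$ and $g_1,\dots,g_M\in G$ such that
$$
\sum_{j=1}^MP(j)f(g_j)=0
$$
for all polynomials $P$ of degree at most $d$ and all $f\in\cF_d$ with $\int_Gf=0$.
\end{lem}

\begin{cor}\label{cor:design}
Let $G$ be arbitrary. For every $d\ge1$ there are $M\le(2d)^C$ and $g_1,\dots,g_M\in G$ with $M^{-1}\sum_jf(g_j)=\int_Gf$ for all $f\in\cF_d$.
\end{cor}
\begin{proof}
Apply Lemma \ref{lem:design} with $P=1$ to the identity component of $G$. Then translate the resulting list from the left into each of the finitely many components.
\end{proof}

\begin{prop}[doubling with equal steps]\label{prop:double}
Let $G$ be connected, and let $y$ be admissible and invariant below degree $d$. Let $g_1,\dots,g_M$ be given by Lemma \ref{lem:design} for the degree $2d$. Then $\prod_{j=1}^M\delta_{1/M}(g_jy)$ is invariant below degree $2d$.
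\end{prop}
\begin{proof}
Put $p=\delta_{1/M}\overline y$ and $u=\delta_{1/M}(y-\overline y)$. Then $p$ is invariant, $\overline u=0$, and $u$ has no terms of degree below $d$. Modulo terms of degree at least $2d$ we therefore have
$$
\prod_{j=1}^M(p+g_ju)\equiv p^M+\sum_{j=1}^Mp^{j-1}(g_ju)\,p^{M-j}.
$$
Since $p^m=\sum_i\binom mi(p-1)^i$, the tensor $\pi_k(p^m)$ is a polynomial in $m$ of degree at most $k$. Hence, in degrees below $2d$, every coordinate of the $j$-th summand is a fixed linear combination of expressions $P(j)f(g_j)$ with $\deg P<d$, $f\in\cF_{2d}$ and $\int_Gf=0$. The sum over $j$ vanishes, and $p^M$ is invariant.
\end{proof}

Lemma \ref{lem:design} is proved by moving the points $g_j$ continuously, which is impossible in a finite group. Our second operation varies the time steps instead. For integers $M,r\ge1$ put
$$
W:=2Mr,\qquad b:=W^{-1}\mathbf 1_{[0,W)},\qquad a:=b^{*(r+2)} .
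$$
The B-spline $a$ is nonnegative, of class $C^r$, and vanishes outside $(0,(r+2)W)$. Since $W$ is an integer, $\sum_{j\in\Z}b(j-\varphi)=1$ for all $\varphi\in\R$, and all convolution powers of $b$ inherit this property. For $s\le r$ the derivative $a^{(s)}$ is $W^{-s}$ times the $s$-th difference, with step $W$, of $b^{*(r+2-s)}$. Thus
\begin{equation}\label{eq:spline}
\sum_{j\in\Z}a(j-\varphi)=1,\qquad\sum_{j\in\Z}|a^{(s)}(j-\varphi)|\le(2/W)^s\quad(0\le s\le r).
\end{equation}

\begin{defi}[cyclic mean]
Let $y_1,\dots,y_M$ be admissible, and extend this list $M$-periodically to $\Z$. We set
$$
\cM(y_1,\dots,y_M):=\prod_{j\in\Z}\delta_{a(j)}y_j,\qquad
\cM^\sharp(y_1,\dots,y_M):=\frac1M\sum_{m=1}^M\ \prod_{j\in\Z}\delta_{a(j)}y_{j+m}.
$$
\end{defi}

Fewer than $2Mr(r+2)$ factors in each product differ from $1$, and both series are admissible. The operation $\cM$ turns pulse sequences into a pulse sequence. The linear combination $\cM^\sharp$ is in general not a pulse sequence, but it is exactly invariant under cyclic shifts of its arguments. The two are exponentially close.

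\begin{prop}\label{prop:cyclic}
For all admissible $y_1,\dots,y_M$ we have $\|\cM(y_1,\dots,y_M)-\cM^\sharp(y_1,\dots,y_M)\|\le e\,2^{-r}$.
\end{prop}
\begin{proof}
Let $F(\varphi):=\prod_j\delta_{a(j-\varphi)}y_j$ for $\varphi\in\R$. This function is $M$-periodic. We have $\cM=F(0)$, and $\cM^\sharp$ is the average of $F(1),\dots,F(M)$. The component $F_k:=\pi_kF$ is
$$
F_k(\varphi)=\sum_{\sum_jk_j=k}\ \prod_ja(j-\varphi)^{k_j}\prod_j\pi_{k_j}y_j .
$$
By admissibility, Leibniz' rule and \eqref{eq:spline},
$$
\|F_k^{(r)}(\varphi)\|\le\sum_{\sum_jk_j=k}\frac{\bigl|\partial_\varphi^r\prod_ja(j-\varphi)^{k_j}\bigr|}{\prod_jk_j!}
=\frac1{k!}\sum_{j_1,\dots,j_k\in\Z}\Bigl|\partial_\varphi^r\prod_{i=1}^ka(j_i-\varphi)\Bigr|
\le\frac1{k!}\Bigl(\frac{2k}W\Bigr)^r .
$$
Any two values of an $M$-periodic $C^1$ function $f$ differ by at most $\frac M2\sup\|f'\|$. If $f$ has mean zero, the same quantity bounds $\sup\|f\|$. The derivatives of $F_k$ have mean zero, so $r$ applications of this remark give
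$$
\|F_k(\varphi)-F_k(0)\|\le\frac1{k!}\Bigl(\frac{Mk}W\Bigr)^r=\frac{k^r}{k!\,(2r)^r}.
$$
By Dobi\'nski's formula, $\sum_kk^r/k!$ equals $e$ times the number of partitions of an $r$-element set. It is therefore at most $e\,r^r$. Summing over $k$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:sharp}
Let $y$ be admissible.
\begin{enumerate}
\item Let $y$ be $G$-invariant below degree $d$, and let $g_1,\dots,g_M$ be given by Corollary \ref{cor:design} for the degree $2d$. Then $\cM^\sharp(g_1y,\dots,g_My)$ is $G$-invariant below degree $2d$.
\item Let $y$ be invariant below degree $d$ under a subgroup $G'$. Let $g\in G$ normalize $G'$ and satisfy $g^M\in G'$. Then $\cM^\sharp(gy,g^2y,\dots,g^My)$ is invariant below degree $d$ under both $G'$ and $g$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Write $g_jy=\overline y+g_ju$ with $u=y-\overline y$, and expand. Terms containing $u$ twice have degree at least $2d$. Modulo such terms $\cM^\sharp$ equals
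$$
\prod_j\delta_{a(j)}\overline y+\sum_j\Bigl(\prod_{i<j}\delta_{a(i)}\overline y\Bigr)\,\delta_{a(j)}\Bigl(\frac1M\sum_{m=1}^Mg_mu\Bigr)\Bigl(\prod_{i>j}\delta_{a(i)}\overline y\Bigr).
$$
The first product is invariant. In degrees up to $2d$ the average over $m$ equals $\overline u=0$.

(2) We compute modulo terms of degree at least $d$. Every $g^jy$ is $G'$-invariant, because $g$ normalizes $G'$, and hence so is $\cM^\sharp$. Since $g^{M+1}y\equiv gy$, the element $g$ shifts the arguments cyclically. This does not change $\cM^\sharp$.
\end{proof}

\section{Symmetrizing sequences and their properties}\label{sec:sequences}

\begin{defi}[symmetrizing sequence of order $N$]
A pulse sequence with series $q$ is \emph{symmetrizing of order $N$} if $\|\pi_{\le N}(q-\overline q)\|\le2^{-N}$.
\end{defi}

Put $\gamma:=\dim G$. If $G$ is solvable, its identity component is a torus and its group of components is finite and solvable. There is then a chain of closed subgroups
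\begin{equation}\label{eq:chain}
\{1\}=G_0\lhd G_1\lhd\cdots\lhd G_\ell=G
\end{equation}
in which $G_i$ is the direct product of $G_{i-1}$ and a circle for $i\le\gamma$, and $G_i/G_{i-1}$ is finite and cyclic for $i>\gamma$.

\begin{theo}\label{theo:algebraic}
For every $N\ge1$ there is a symmetrizing sequence of order $N$ with the following length $L$.
\begin{enumerate}
\item If $G$ is connected, $L\le\exp(C\log^2(2N))$. Moreover, all $t_j$ equal $1/L$, and $\pi_{\le N}q$ is exactly invariant.
\item If $G$ is arbitrary, $L\le\exp(C\log^2(2N))$.
\item If $G$ is solvable with a chain \eqref{eq:chain}, $L\le CN^{2\ell+\gamma}$. Here $C$ may depend on the chain.
\end{enumerate}
\end{theo}
\begin{proof}
We start from $q_0=\exp(x)$, which has length one and is invariant below degree $1$. In cases (1) and (2) let $\ell=\lceil\log_2(N+1)\rceil$.

(1) Apply Proposition \ref{prop:double} with $d=1,2,\dots,2^{\ell-1}$. The result has equal time steps and is invariant below degree $2^\ell>N$. Its length is at most $\prod_{i=1}^\ell2^{C(i+1)}$.

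(2) and (3). Put $r=N+2\ell+2$ and $y_0=q_0$. At level $i=1,\dots,\ell$ we choose a list $g_1,\dots,g_{M_i}$ and define
\begin{equation}\label{eq:recursion}
q_i:=\cM(g_1q_{i-1},\dots,g_{M_i}q_{i-1}),\qquad y_i:=\cM^\sharp(g_1y_{i-1},\dots,g_{M_i}y_{i-1}).
\end{equation}
Then $q_\ell$ represents a pulse sequence of length
\begin{equation}\label{eq:length}
L\le\bigl(2r(r+2)\bigr)^\ell\,M_1\cdots M_\ell .
\end{equation}
Lemma \ref{lem:lipschitz} and Proposition \ref{prop:cyclic} give $\|q_i-y_i\|\le e\|q_{i-1}-y_{i-1}\|+e2^{-r}$. Hence
$$
\|q_\ell-y_\ell\|\le(e+\dots+e^\ell)\,2^{-r}\le2^{2\ell+1-r}=2^{-N-1}.
$$
If $\pi_{\le N}y_\ell$ is invariant, then $\|\pi_{\le N}(q_\ell-\overline{q_\ell})\|\le2\|q_\ell-y_\ell\|\le2^{-N}$, as required. It remains to choose the lists.

In case (2) take the list of Corollary \ref{cor:design} for the degree $2^i$. By Proposition \ref{prop:sharp}(1), $y_i$ is invariant below degree $2^i$. Since $M_i\le2^{C(i+1)}$, the bound \eqref{eq:length} has the claimed form.

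In case (3) we arrange that $\pi_{\le N}y_i$ is $G_i$-invariant, using the list $g,g^2,\dots,g^{M_i}$ and Proposition \ref{prop:sharp}(2). For $i>\gamma$ let $M_i$ be the order of $G_i/G_{i-1}$, and let $g$ represent a generator. For $i\le\gamma$, the characters of the new circle which occur in $E^{\otimes k}$, $k\le N$, have frequencies of absolute value at most $C_0N$, for some fixed integer $C_0$. Let $g$ be an element of that circle of order $M_i=C_0N+1$. A tensor of degree at most $N$ which is fixed by $g$ is then fixed by the whole circle. Now \eqref{eq:length} gives $L\le CN^{2\ell+\gamma}$.
\end{proof}

The next theorem carries these algebraic statements over to operators, with constants independent of $\Lambda$.

\begin{theo}\label{theo:transfer}
A symmetrizing sequence of order $N$, run with a period $T\le1/(32\kappa JN)$, protects $G$ with lifetime $1/\Gamma$, where
$$
\Gamma=200\,\kappa J\,2^{-N}.
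$$
One can take $D=\overline H+\sum_{k=2}^ND_k$ with $G$-invariant $D_k\in\cH(k\kappa,\,2^{1-k}J/N)$.
\end{theo}
\begin{proof}
The hypothesis says that $16N\lambda\le1$. Since $k!\le k^{k-1}$, it follows that
\begin{equation}\label{eq:geometric}
k!\,(4\lambda)^k\le4\lambda\,(8N\lambda)^{k-1}\le8\lambda\,2^{-k}\qquad(1\le k\le2N).
\end{equation}

\emph{Step 1: the Hamiltonian $D$.} We use the submultiplicative norm $|u|:=\|\delta_{1/4}u\|$, for which $\|\pi_ku\|\le4^k|u|$. An admissible $y$ satisfies $|y-1|\le e^{1/4}-1<0.3$. On admissible series the logarithm is therefore bounded by $0.36$ and has Lipschitz constant at most $1.5$ in this norm.

Let $q$ be the series of the sequence, and put $z:=\pi_{\le N}\log q$. This is a Lie element by the Baker--Campbell--Hausdorff theorem, and so is its average $\overline z$. With Lemma \ref{lem:commutators}(2) we define $D_k:=D(\pi_k\overline z)$ and $D:=\sum_{k\le N}D_k$. Then $D$ is invariant, $\Phi(\overline z)=iT[D,\cdot\,]$, and $D_1=\Psi(\overline x)=\overline H$. For $k\ge2$ the claim about $D_k$ follows from \eqref{eq:geometric}, because
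$$
(k-1)!\,\lambda^{k-1}J\cdot0.36\cdot4^k\le1.44\,J\cdot8\lambda\,2^{1-k}\le2^{1-k}J/N .
$$

Let $y$ agree with $\overline q$ in degrees up to $N$ and with $q$ in higher degrees. Then $y$ is admissible, $|q-y|\le2^{-N}$, and $\pi_{\le N}\log y$ is invariant. Hence $|z-\overline z|\le2\,|\log q-\log y|\le3\cdot2^{-N}$, and $|\exp z-\exp\overline z|\le e^{0.36}|z-\overline z|\le5\cdot2^{-N}$. As $\exp z$ and $q$ agree up to degree $N$, we obtain
\begin{equation}\label{eq:lowdegree}
\|\pi_k(q-\exp\overline z)\|\le5\cdot4^k\,2^{-N}\qquad(1\le k\le N).
\end{equation}

\emph{Step 2: one site.} Let $O$ be supported on one site, with $\|O\|=1$. Let $x(s):=g_jx$ on the $j$-th of the consecutive intervals of lengths $t_1,\dots,t_L$ in $[0,1]$. The solution of $\mathcal U'(s)=\mathcal U(s)\Phi(x(s))$, $\mathcal U(0)=\mathrm{id}$, consists of isometries, and $\mathcal U(1)O=U^*OU$. Iterating the integral equation gives
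$$
\mathcal U(1)=\Phi(\pi_{\le N}q)+\int_{0<s_1<\dots<s_{N+1}<1}\mathcal U(s_1)\,\Phi\bigl(x(s_1)\cdots x(s_{N+1})\bigr)\,ds .
$$
The simplex has volume $1/(N+1)!$, so Lemma \ref{lem:commutators}(1) yields
\begin{equation}\label{eq:first}
\|U^*OU-\Phi(\pi_{\le N}q)O\|\le\lambda^{N+1}\le\lambda\,2^{-N}.
\end{equation}
Put $w(s):=\pi_{\le N}\exp(s\overline z)$. By \eqref{eq:lowdegree}, Lemma \ref{lem:commutators}(1) and \eqref{eq:geometric},
\begin{equation}\label{eq:second}
\|\Phi(\pi_{\le N}q)O-\Phi(w(1))O\|\le5\cdot2^{-N}\sum_{k=1}^Nk!\,(4\lambda)^k\le40\,\lambda\,2^{-N}.
\end{equation}
Since $w'=\pi_{\le N}(\overline zw)$, we have
$$
\frac d{ds}\Bigl(e^{(1-s)\Phi(\overline z)}\Phi(w(s))\Bigr)=-e^{(1-s)\Phi(\overline z)}\sum_{k=N+1}^{2N}\Phi\bigl(\pi_k(\overline zw(s))\bigr).
$$
The exponential is an isometry, and $|\overline zw(s)|\le0.36\,e^{0.36}<1$. Integration over $[0,1]$ gives
\begin{equation}\label{eq:third}
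\|\Phi(w(1))O-e^{iTD}Oe^{-iTD}\|\le\sum_{k=N+1}^{2N}k!\,(4\lambda)^k\le8\,\lambda\,2^{-N}.
\end{equation}
Put $Y:=Ue^{iTD}$. For every operator $O$ the left side of \eqref{eq:protect} equals $\|[Y,O]\|$. Adding \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:third}, we find $\|[Y,O]\|\le\varepsilon:=49\lambda2^{-N}$ for one-site operators of norm one.

\emph{Step 3: arbitrary supports.} Let $\mathbf E_v(Y)$ be the Haar average of $VYV^*$ over the unitaries $V$ at the site $v$. The maps $\mathbf E_v$ are commuting contractions, and $\|Y-\mathbf E_v(Y)\|\le\varepsilon$ by Step 2. Hence $Y$ is within $|S|\varepsilon$ of $(\prod_{v\in S}\mathbf E_v)(Y)$. The latter commutes with every $O$ supported on $S$. Thus $\|[Y,O]\|\le2|S|\varepsilon\|O\|$, and $2\varepsilon=196\,\kappa JT\,2^{-N}\le\Gamma T$.
\end{proof}

\begin{theo}\label{theo:main}
Let $G\subset U(n)$ be a closed subgroup and let $\kappa\ge1$. There are $c,C>0$ such that for all $J>0$ and $\omega\ge CJ$ the following holds.
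\begin{enumerate}
\item There is a pulse sequence of rate at most $\omega$ which protects $G$ with lifetime at least
$$
J^{-1}\exp\Bigl(\exp\bigl(c\sqrt{\log(\omega/J)}\bigr)\Bigr).
$$
If $G$ is connected, its pulses can be taken equally spaced.
\item If $G$ is solvable, with a shortest chain \eqref{eq:chain} of length $\ell$, there is a pulse sequence of rate at most $\omega$ which protects $G$ with lifetime at least
$$
J^{-1}\exp\bigl(c\,(\omega/J)^{\alpha}\bigr),\qquad\alpha=\frac1{2\ell+\dim G+1}.
$$
\end{enumerate}
In both cases $D$ has the form given in Theorem \ref{theo:transfer}, with $N\to\infty$ as $\omega/J\to\infty$.
\end{theo}
\begin{proof}
Let $L(N)$ be the relevant upper bound from Theorem \ref{theo:algebraic}. Let $N$ be the largest integer with $32\kappa NL(N)\le\omega/J$, and put $T=1/(32\kappa JN)$. The rate is then at most $\omega$. For large $\omega/J$ we have $N\ge\exp(c\sqrt{\log(\omega/J)})$ in the first case and $N\ge c\,(\omega/J)^\alpha$ in the second. By Theorem \ref{theo:transfer} the lifetime is $2^N/(200\kappa J)$. Both claims follow after decreasing $c$.
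\end{proof}

The following corollary justifies the word lifetime. Its first part needs no geometry, so it also covers summable long-range interactions.

\begin{cor}\label{cor:long}
In the situation of Theorem \ref{theo:main}, let $t=mT$ with $m\in\mathbf N$.
\begin{enumerate}
\item Let $i\xi$ belong to the Lie algebra of $G$, and let $Q=\sum_{v\in\Lambda}\xi_v$ be the corresponding charge. Then
$$
|\Lambda|^{-1}\,\|U^{-m}QU^m-Q\|\le\Gamma t\,\|\xi\| .
$$
\item Let $\Lambda\subset\Z^\nu$, and let all terms of $H$ have supports of diameter at most $R$. Then there is $C'=C'(\nu,R)$ such that, for all $O$ supported on $S$,
$$
\|U^{-m}OU^m-e^{itD}Oe^{-itD}\|\le C'\,\Gamma t\,(1+Jt)^\nu\,|S|^2\,\|O\| .
$$
\end{enumerate}
\end{cor}
\begin{proof}
(1) We have $[D,Q]=0$. Applying \eqref{eq:protect} to each $\xi_v$ gives $\|U^*QU-Q\|\le\Gamma T|\Lambda|\|\xi\|$. These errors add over the $m$ periods.

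(2) Put $O_j=U^{-j}OU^j$. By telescoping, the left side is at most $\sum_{j<m}\|[Y,O_j]\|$, with $Y=Ue^{iTD}$ as before. The terms $g\cdot h_X$ have the same supports and norms as the $h_X$. The Lieb--Robinson bound for time-dependent finite-range interactions \cite{LR,NSY} therefore provides $C_1=C_1(\nu,R)$ with
$$
\|[O_j,V]\|\le C_1|S|\,\|O\|\,\|V\|\,e^{C_1Jt-\rho}\qquad(j\le m)
$$
for all $V$ supported at distance at least $\rho$ from $S$. For $k\ge0$ let $B_k$ be the set of sites within distance $C_1Jt+k$ of $S$. Averaging $O_j$ over conjugations by the unitaries outside $B_k$ gives an operator supported on $B_k$, which is within $C_1|S|\|O\|e^{-k}$ of $O_j$. Taking successive differences, we write $O_j=\sum_{k\ge0}O_{j,k}$, where $O_{j,k}$ is supported on $B_k$ and has norm at most $C_2|S|\|O\|e^{-k}$, with $C_2=C_2(\nu,R)$. Now apply \eqref{eq:protect} to each piece, use $|B_k|\le|S|(2C_1Jt+2k+1)^\nu$, and sum over $k$ and $j$.
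\end{proof}

By part (2), local observables follow an exactly $G$-invariant dynamics as long as $Jt\ll(J/\Gamma)^{1/(\nu+1)}$. This time obeys the bounds of Theorem \ref{theo:main} with a smaller constant $c$, which now depends on $\nu$.

\begin{ex}
For a finite cyclic group we have $\ell=1$ and $\alpha=1/3$. This lifetime is shorter than the one in \cite{EBN}. On the other hand, it concerns the original symmetry operator and not a dressed one.
\end{ex}

\begin{ex}
For the permutation group $S_3$ acting on qutrits, and for every non-abelian dihedral group, we have $\ell=2$ and $\alpha=1/5$. For $G=O(2)$ we have $\ell=2$, $\gamma=1$ and $\alpha=1/6$.
\end{ex}

\begin{ex}
Let $G=SU(2)$ act on spins $1/2$, and let
$$
H=\sum_{v<v'}\sum_{a,b}K_{vv'}^{ab}\,\sigma^a_v\sigma^b_{v'}+\sum_v\sum_ah^a_v\,\sigma_v^a\in\cH(2,J)
$$
have arbitrary unknown couplings and fields. Then $\overline H=\frac13\sum_{v<v'}(\operatorname{tr}K_{vv'})\,\sigma_v\cdot\sigma_{v'}$ is a Heisenberg Hamiltonian. One fixed train of equally spaced global rotations keeps all three components of the magnetization density almost constant, at multiples of the period, for times up to $J^{-1}\exp(\exp(c\sqrt{\log(\omega/J)}))$.
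\end{ex}

\begin{rem}
We do not know whether a stretched exponential lifetime is attainable for non-solvable groups such as $SU(2)$ or $A_5$, and we do not claim that $\alpha$ is optimal. Solvability is what keeps the number of levels in \eqref{eq:recursion} bounded.
\end{rem}

\section[Implementation]{Implementation of a symmetrizing sequence of order $N$}

For solvable groups the construction is completely explicit. The same is true for all finite groups, since the list in Corollary \ref{cor:design} can then be $G$ itself. For the other groups it uses the points of Lemma \ref{lem:design}, whose existence we prove by a fixed point argument. These points depend only on $G$, $\kappa$ and the degree.

\subsection{Time steps}
The weights of the cyclic mean are the rational numbers
$$
a(j)=\frac1{(r+1)!\,W^{r+2}}\sum_{i=0}^{r+2}(-1)^i\binom{r+2}i\max(j-iW,0)^{r+1},\qquad0<j<(r+2)W .
$$
For instance, $M=2$ and $r=1$ give $\frac1{128}(1,4,9,16,22,24,22,16,9,4,1)$.

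\subsection{Recipe}
Start with the list consisting of the single pair $(1,1_G)$. At each level $i=1,\dots,\ell$ perform the following steps.
\begin{enumerate}
\item Choose $g_1,\dots,g_{M_i}$ as in the proof of Theorem \ref{theo:algebraic}, and extend them periodically.
\item In case (1) of that theorem put $s_j=1/M_i$ for $1\le j\le M_i$. Otherwise put $s_j=a(j)$ for $0<j<(r+2)W$, where $r=N+2\ell+2$ and $W=2M_ir$.
\item For each $j$ make a copy of the current list, with every pair $(t,g)$ replaced by $(s_jt,g_jg)$. The new list is the concatenation of these copies.
\end{enumerate}

\subsection{Cost and precision}
The gain is asymptotic, and we have not optimized constants. For $G=S_3$, for example, \eqref{eq:length} gives $L\le24(N+6)^2(N+8)^2$.

As usual in decoupling theory, the pulses in \eqref{eq:U} are instantaneous and exact. For the sequences built from cyclic means, $\omega$ bounds the mean rate, and the steps near the ends of a spline are very short. For the sequences of Theorem \ref{theo:algebraic}(1), every interval between pulses is at least $1/\omega$.

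If $(t_j',g_j')$ is a second pulse sequence of the same length, then linear interpolation of the exponents gives $\|q-q'\|\le e\sum_j\|t_jg_jx-t'_jg'_jx\|$. Starting from a symmetrizing sequence of order $N+1$, it therefore suffices to keep $O(N+\log L)$ binary digits of each time step and each pulse in order to obtain one of order $N$.

\section{Appendix}

We prove Lemma \ref{lem:design} by adapting the fixed point method developed for spherical designs in \cite{BV,BRV}. The difference is that one coordinate of each node, its position in time, is prescribed.

\begin{proof}[Proof of Lemma \ref{lem:design}]
Let $\cP$ be the span of the functions $P(s)f(g)$ on $[0,1]\times G$ with $\deg P\le d$, $f\in\cF_d$ and $\int_Gf=0$. We give it the supremum norm. We may assume $\cP\ne0$, so that $\gamma\ge1$. Equip $G$ with the bi-invariant metric coming from the Hilbert--Schmidt norm, and let $\xi_1,\dots,\xi_\gamma$ be an orthonormal basis of its Lie algebra. Write
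$$
\partial_\xi F(s,g):=\frac d{d\theta}F(s,ge^{\theta\xi})\Big|_{\theta=0},\qquad\nabla F:=\sum_i(\partial_{\xi_i}F)\,\xi_i .
$$
Each $\partial_\xi$ maps $\cP$ into itself.

\emph{Step 1: inequalities for $\cP$.} For a unit vector $\xi$, the function $\theta\mapsto F(s,ge^{\theta\xi})$ is a finite sum of exponentials with real frequencies of absolute value at most $\beta:=2\kappa d$. The inequalities of Bernstein and Markov give
\begin{equation}\label{eq:bernstein}
\|\partial_\xi F\|\le\beta\|F\|,\qquad\|\partial_\xi^2F\|\le\beta^2\|F\|,\qquad\|\partial_sF\|\le2d^2\|F\| .
\end{equation}
Let $\|F\|=1$. By \eqref{eq:bernstein}, both $F$ and $|\nabla F|^2$ have Lipschitz constants at most $Cd^4$. Moreover, $|F|\ge1/2$ on the product of an interval of length $c/d^2$ and a ball of radius $c/d$. Since $G$ is connected and each $F(s,\cdot)$ has mean zero, Poincar\'e's inequality yields
\begin{equation}\label{eq:poincare}
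\int_0^1\!\!\int_G|\nabla F|^2\ge c\int_0^1\!\!\int_GF^2\ge c\,d^{-2-\gamma}.
\end{equation}

\emph{Step 2: an approximate rule.} For $0<\rho<1$ there are $M\le C\rho^{-\gamma-2}$ and $h_1,\dots,h_M\in G$ such that
\begin{equation}\label{eq:equidistribution}
\Bigl|\frac1M\sum_{j=1}^M\phi(j/M,h_j)-\int_0^1\!\!\int_G\phi\,\Bigr|\le C\rho\operatorname{Lip}(\phi)
\end{equation}
for all Lipschitz functions $\phi$. To see this, partition $G$ into $m_0\le C\rho^{-\gamma}$ cells of diameter at most $\rho$, and put $m=\lceil m_0/\rho\rceil$. Round the Haar measures of the cells to multiples of $1/m$ with sum one, changing each by at most $1/m$. Take one point from each cell with the corresponding multiplicity. This list of $m$ points integrates Lipschitz functions on $G$ up to $C\rho$ times their Lipschitz constant. Repeat it $\lceil1/\rho\rceil$ times. Within each repetition $j/M$ varies by at most $\rho$, and \eqref{eq:equidistribution} follows.

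\emph{Step 3: an exact rule.} For $F$ in the unit ball of $\cP$ define
$$
g_j(F):=h_j\exp\bigl(\beta^{-2}\,\nabla F(j/M,h_j)\bigr).
$$
By Taylor's formula and \eqref{eq:bernstein},
$$
F(j/M,g_j(F))\ge F(j/M,h_j)+\frac1{2\beta^2}\,|\nabla F(j/M,h_j)|^2 .
$$
For $\|F\|=1$ we average over $j$ and use \eqref{eq:equidistribution}, \eqref{eq:poincare} and $\iint F=0$. This gives
$$
\frac1M\sum_{j=1}^MF(j/M,g_j(F))\ge c\,d^{-4-\gamma}-C\rho\,d^4 ,
$$
which is positive for $\rho=c'd^{-8-\gamma}$ with a small constant $c'$. With this choice $M\le(2d)^C$.

Fix an inner product on $\cP$. Define a continuous map $\Theta$ from the unit ball to $\cP$ by
$$
\langle\Theta(F),F'\rangle=\sum_{j=1}^MF'(j/M,g_j(F))\qquad(F'\in\cP).
$$
We have shown that $\langle\Theta(F),F\rangle>0$ on the boundary of the ball. The linear homotopy from $\Theta$ to the identity thus has no zero on the boundary, so $\Theta$ has Brouwer degree one and vanishes at some $F_0$. The points $g_j:=g_j(F_0)$ have the required property.
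\end{proof}

\end{document}
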